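\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tD}{\widetilde{\Delta}}

\title{The Turaev cobracket and simple loops\\ in the Malcev completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider an oriented surface with boundary and the Malcev completion $\hpi$ of its fundamental group. We answer Turaev's question on simple loops in this group, for all genera. If the cobracket vanishes on all powers of $\gamma\in\hpi$, then an automorphism preserving the boundary classes takes $\gamma$ to a power of a simple closed curve or into a Lagrangian free subgroup. The second family has no counterpart among ordinary loops. For surfaces with one boundary component, it encodes the second Kashiwara-Vergne equation. We also prove that two elements of $\hpi$ are conjugate whenever they define the same element of the completed Goldman Lie algebra. The proofs rest on a study of cyclic words which contain a high power of a Lie polynomial.
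\end{abstract}

\section{Introduction}
\label{sec:intro}

We fix an algebraically closed field $\K$ of characteristic zero and a surface $\Sigma$, which is compact, connected, oriented and not closed. Write $\pi$ for its fundamental group and $|\gamma|$ for the free homotopy class of $\gamma\in\pi$. The span $\mathfrak{g}$ of these classes carries the Goldman bracket \cite{Go86}, and its quotient by the constant loop carries the Turaev cobracket $\delta$ \cite{Tu91}. The cobracket is a sum over self-intersections, so it vanishes on the powers of a simple closed curve. Turaev asked whether this property characterizes them. Chas \cite{Chas} found counterexamples in positive genus, and Le Donne \cite{LD} gave a positive answer in genus zero. Chas and Krongold \cite{CK16} showed that the answer is positive in every genus if one also tests the powers of the loop.

In the theory of Johnson homomorphisms and in the Kashiwara-Vergne problem, $\pi$ is replaced by its Malcev completion $\hpi$, and $\mathfrak{g}$ by its completion $\hg$. Alekseev, Kawazumi, Kuno and Naef \cite{genus0,highergenus,AKKN} identified the solutions of the Kashiwara-Vergne problem, up to conjugation, with the group-like expansions of $\pi$ which carry $\hg$ onto its associated graded Lie bialgebra. An element $\gamma\in\hpi$ has a class $|\gamma|\in\hg$ and powers $\gamma^\lambda$ for all $\lambda\in\K$. In general it is not represented by a curve or by a finite word, so the methods of \cite{Chas,LD,CK16} do not apply to it. We ask which of these elements are simple in the sense of Turaev.

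Let $g$ be the genus of $\Sigma$, and let $\theta$ be the expansion given by a solution of the Kashiwara-Vergne problem. It identifies the Lie algebra of $\hpi$ with a completed free Lie algebra $\hL$. The generators of $\hL$ are a symplectic basis $x_1,y_1,\dots,x_g,y_g$ and boundary classes $z_1,\dots,z_n$. We call
\[
\Lambda=\theta^{-1}\big(\exp \hL(x_1,\dots,x_g)\big)\subset\hpi
\]
the Lagrangian subgroup. Our main result is the following classification.

\begin{thm}[For the normal forms, see Theorem \ref{thm:main}]
\label{thm:intromain}
Let $\gamma\in\hpi$ satisfy $\delta|\gamma^k|=0$ for all $k\ge1$. Then there is an automorphism $\phi$ of $\hpi$, preserving the conjugacy class of each boundary loop, such that one of the following holds:
\begin{enumerate}
\item $\phi(\gamma)=\sigma^\lambda$, where $\sigma\in\pi$ represents a simple closed curve and $\lambda\in\K$;
\item $\phi(\gamma)\in\Lambda$.
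\end{enumerate}
Conversely, all the elements $\sigma^\lambda$ and all elements of $\Lambda$ satisfy the hypothesis.
\end{thm}

The group $\Lambda$ is trivial in genus zero, so there the criterion of Chas and Krongold survives completion. For the pair of pants the theorem says that $\gamma$ is conjugate to a power of a boundary loop. In positive genus the second case is really present: no automorphism $\phi$ as above takes a nontrivial element of $\Lambda$ to a power of a simple closed curve.

Elements of the second kind carry the whole content of the second Kashiwara-Vergne equation.

\begin{thm}[$=$ Theorem \ref{thm:KV}]
\label{thm:introKV}
Let $\Sigma$ have one boundary component, and choose a framing for which the Kashiwara-Vergne problem is solvable. A symplectic expansion $\theta'$ solves this problem if and only if the framed Turaev cobracket vanishes on $|\theta'^{-1}(e^v)|$ for all $v\in H_1(\Sigma,\K)$.
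\end{thm}

The key tool of \cite{AKKN} is a conjugacy theorem: $|e^a|=|e^b|$ implies that $a$ is conjugate to $b$, provided that $b\in\hL$ has a nonzero linear term or is a symplectic form. Since the element $\gamma$ in Theorem \ref{thm:intromain} may lie arbitrarily deep in the lower central series, we have to extend the underlying calculation to all Lie polynomials. This removes the restriction on $b$.

\begin{thm}[$=$ Theorem \ref{thm:conj}]
\label{thm:introconj}
Two elements $\gamma,\gamma'\in\hpi$ are conjugate if and only if $|\gamma|=|\gamma'|$ in $\hg$.
\end{thm}

Cyclic words have also been studied as conjugation invariants of signatures of paths. We refer to \cite{DPR}, and to \cite{Sig} for a separation theorem in that setting.

Two limits of these results should be stated. First, the automorphism $\phi$ in Theorem \ref{thm:intromain} is not required to preserve the cobracket, so we do not classify orbits of the Kashiwara-Vergne group. Second, we do not decide the conjecture of Alekseev and Torossian \cite{AT12} that every Kashiwara-Vergne solution for the pair of pants comes from a Drinfeld associator.

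Section \ref{sec:results} contains the notation and the precise statements. In Section \ref{sec:powers} we prove Theorem \ref{thm:introconj}, and we convert the vanishing of the cobracket into an equation for the intersection pairing. Section \ref{sec:main} solves this equation and ends with the proof of Theorem \ref{thm:introKV}. Two computations, Propositions \ref{prop:powers} and \ref{prop:poincare}, are postponed to Section \ref{sec:technical}.

\tableofcontents

\section{Setup and statement of results}
\label{sec:results}

\subsection{The Malcev completion and special expansions}

Suppose that $\Sigma$ has genus $g$ and $n+1$ boundary components. We use the standard free generators $\alpha_i,\beta_i,\gamma_j$ of $\pi$, where $1\le i\le g$ and $1\le j\le n$. The boundary loops are $\gamma_1,\dots,\gamma_n$ and
\[
\gamma_0=\prod_i\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}\prod_j\gamma_j .
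\]
The group $\hpi$ consists of the group-like elements of the completed group algebra $\widehat{\K\pi}$.

Let $V$ be the vector space with basis $x_i,y_i,z_j$. We call these elements letters. Let $T\supset L$ be the tensor algebra and the free Lie algebra on $V$, and $A\supset\hL$ their completions. We write $I$ for the augmentation ideal of $A$, $a(0)$ for the constant term of $a$, and $\bar a$ for its antipode. The completed space of cyclic words is $|A|$. Two gradings will be used. The \emph{length} gives each letter degree $1$. The \emph{weight} gives $x_i,y_i$ degree $1$ and $z_j$ degree $2$. For $0\le g'\le g$ and $S\subset\{1,\dots,n\}$, put
\[
\omega_{g',S}=\sum_{i\le g'}[x_i,y_i]+\sum_{j\in S}z_j,\qquad \omega=\omega_{g,\{1,\dots,n\}} .
\]
Conjugation always means conjugation by an element of $\exp\hL$.

A \emph{special expansion} is an isomorphism of complete filtered Hopf algebras $\theta\colon\widehat{\K\pi}\to A$ which induces the identity on associated graded algebras, sends $\gamma_0$ to $e^\omega$, and sends each $\gamma_j$ to a conjugate of $e^{z_j}$. It is called \emph{symplectic} if $n=0$. Special expansions exist for all $g$ and $n$ \cite[\S2.3]{AKKN}.

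Let $\G$ be the group of continuous automorphisms of $\hL$ which send each of $\omega,z_1,\dots,z_n$ to a conjugate. Under a special expansion, it becomes the group of automorphisms in Theorem \ref{thm:intromain}. Two elements of $\hL$, or two tuples of elements, are \emph{equivalent} if they lie in one $\G$-orbit.

The group $\G$ contains the inner automorphisms and $\mathrm{Sp}(2g,\K)$. Further elements come from families of Lie polynomials $(h_w)$, indexed by the letters, with $\sum_w[h_w,w]=0$. Such a family defines a derivation
\begin{equation}
\label{eq:special}
u(x_i)=h_{y_i},\qquad u(y_i)=-h_{x_i},\qquad u(z_j)=[h_{z_j},z_j]
\end{equation}
with $u(\omega)=0$. If $u$ raises the weight, then $\exp u\in\G$. Below we compose infinitely many such automorphisms and inner automorphisms, with weights tending to infinity. The conjugating elements converge as well, so the limit lies in $\G$.

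We use three standard facts.
\begin{itemize}
\item[(F1)] A nonzero element of $\hL$ is not a product of two elements of $I$. Indeed, one may pass to the terms of lowest length, and the PBW degree is additive.
\item[(F2)] The PBW decomposition $T=\bigoplus_m\sym^mL$ gives a projection $\varpi\colon T\to L$ which commutes with the adjoint action of $L$.
\item[(F3)] If $p_1,\dots,p_r\in A$ are right linearly dependent over $A$, then one of them is a right linear combination of the others. Indeed, finitely generated right ideals of $A$ are free \cite[\S2.9]{Cohn}. Since $A$ is local, a minimal generating set of such an ideal is a basis.
\end{itemize}

\subsection{The graded cobracket and the intersection pairing}

A framing $\fr$ of $\Sigma$ lifts $\delta$ to a cobracket $\delta^{\fr}$ on $\mathfrak{g}$. The associated graded Lie bialgebra is the necklace Lie bialgebra $(|A|,\{\cdot,\cdot\},\delta^{\fr}_{\gr})$ of \cite{Sch}.

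\begin{thm}[{\cite[Theorem 5.12 and \S6]{highergenus}; see \cite[Theorem 2.8]{AKKN}}]
\label{thm:AKKN}
A special expansion induces a Lie bialgebra isomorphism $\hg\to|A|$ if and only if it satisfies the second Kashiwara-Vergne equation for the framing $\fr$. Such an expansion exists for every framing if $g\ne1$, and for some framings if $g=1$.
\end{thm}

We fix such a framing and such an expansion $\theta$. For two letters, put
\[
y_i\diamond x_i=1,\qquad x_i\diamond y_i=-1,\qquad z_j\diamond z_j=z_j ,
\]
and let all other products be zero. Write $\tD a=a'\otimes a''$ for the coproduct of $a$ followed by the antipode in the second factor; summation is understood. Thus $\tD(ab)=a'b'\otimes b''a''$. Up to an overall sign, which plays no role here, the graded cobracket of a cyclic word is
\begin{equation}
\label{eq:cobracket}
\delta_{\gr}|w_1\cdots w_r|=\sum_{j\ne k}|w_{j+1}\cdots w_{k-1}(w_k\diamond w_j)'|\otimes|w_{k+1}\cdots w_{j-1}(w_k\diamond w_j)''| ,
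\end{equation}
with indices modulo $r$; see \cite{Sch,highergenus}. We read \eqref{eq:cobracket} modulo terms in which one tensor factor is the empty word. For $n=0$, the same formula without this reduction gives $\delta^{\fr}_{\gr}$.

Define a continuous pairing $\eta\colon I\times I\to A$ by
\[
\eta(av,wb)=a\,(v\diamond w)\,b\qquad (a,b\in A,\ v,w\text{ letters}).
\]
This is the graded homotopy intersection pairing; compare \cite{MT13}. It is left $A$-linear in its first argument and right $A$-linear in its second, and it lowers the weight by $2$. Checking on words, one finds
\begin{equation}
\label{eq:eta}
\eta(\omega,b)=b,\qquad \overline{\eta(a,b)}=-\eta(\bar b,\bar a),\qquad \eta(\eta(a,v),b)=\eta(a,\eta(v,b)),
\end{equation}
where in the last identity $v$ has no term of weight one.

\subsection{The main result: three normal forms}

If $g\ge1$ and $\lambda\in\K$, put
\[
R_\lambda=\frac{\lambda\,\ad_{y_1}/2}{\sinh(\lambda\,\ad_{y_1}/2)}\,(x_1)=x_1-\frac{\lambda^2}{24}[y_1,[y_1,x_1]]+\cdots .
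\]

\begin{thm}
\label{thm:main}
For $\ell\in\hL$ the following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $\ell$ is equivalent to an element $\ell'$ such that $\delta_{\gr}|\ell'^m|=0$ for all $m\ge1$.
\item[\rm(b)] $\eta(\ell,\ell)\in A\ell+\ell A$.
\item[\rm(c)] $\ell$ is equivalent to one of the following:
\begin{itemize}
\item[\rm(i)] a nonzero element $\lambda\,\omega_{g',S}$;
\item[\rm(ii)] $R_\lambda$ with $\lambda\ne0$;
\item[\rm(iii)] an element of $\hL(x_1,\dots,x_g)$.
\end{itemize}
\end{itemize}
The elements in {\rm(i)} and {\rm(ii)} are equivalent to $\lambda\log\theta(\sigma)$ for a simple closed curve $\sigma$, which is separating in case {\rm(i)} and non-separating in case {\rm(ii)}.
\end{thm}

Let $\ell=\log\theta(\gamma)$. Each homogeneous component of $\delta_{\gr}|e^{k\ell}|$ is a polynomial in $k$. Hence $\delta|\gamma^k|=0$ for all $k\ge1$ if and only if $\delta_{\gr}|\ell^m|=0$ for all $m\ge1$. Formula \eqref{eq:cobracket} vanishes on words in $x_1,\dots,x_g$. So Theorem \ref{thm:intromain} follows from Theorem \ref{thm:main}.

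\begin{rem}
For ordinary loops, Goldman brackets of powers also detect simplicity \cite{CK10}. This fails in $\hpi$. On the pair of pants the necklace bracket is $\pm\sum_j|z_j[\partial_{z_j}X,\partial_{z_j}Y]|$, where $\partial$ denotes the cyclic derivative. So the elements $|(z_1+2z_2)^m|$ commute with each other, while $z_1+2z_2$ is not equivalent to any element in (c).
\end{rem}

\subsection{Simple loops and the second Kashiwara-Vergne equation}

For $n=0$ the space $V$ is $H_1(\Sigma,\K)$, and each $v\in V$ is equivalent to an element of type (iii).

\begin{thm}
\label{thm:KV}
Let $n=0$ and $g\ge1$, and let $\fr$ be a framing for which the Kashiwara-Vergne problem is solvable. A symplectic expansion $\theta'$ satisfies the second Kashiwara-Vergne equation if and only if
\[
\delta^{\fr}\,|\theta'^{-1}(e^v)|=0\qquad\text{for all }v\in V .
\]
\end{thm}

\section{High powers and cyclic words}
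\label{sec:powers}

In this section, ``homogeneous'' refers to the length.

\subsection{The conjugacy theorem}

\begin{prop}
\label{prop:powers}
Let $f\ne0$ be a homogeneous Lie polynomial.
\begin{enumerate}
\item If $c\in T$ is homogeneous and $|f^mc|=0$ for all large $m$, then $c\in[f,T]$.
\item If $f'$ is a homogeneous Lie polynomial of the same length, possibly zero, and $|f'^m|=|f^m|$ for all large $m$, then $f'=f$.
\end{enumerate}
\end{prop}

Part 1 is due to \cite[Proposition A.2]{genus0} when $f$ is a letter, and to \cite[Proposition 3.10]{AKKN} when $f$ is a symplectic form. We prove the general case in Section \ref{sec:proofpowers}. Note the consequence
\begin{equation}
\label{eq:fJ}
f^J\notin[f,T]\qquad(J\ge0).
\end{equation}
Otherwise $|f^m|=0$ for all $m\ge J$, and Part 1 would give $1\in[f,T]$.

\begin{thm}
\label{thm:conj}
Elements $a,b\in\hL$ are conjugate if and only if $|e^a|=|e^b|$.
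\end{thm}

\begin{proof}
Suppose that $|e^a|=|e^b|$ and that $a,b$ are not both zero. By \cite[Theorem 3.2]{AKKN}, $|a^m|=|b^m|$ for all $m$. Let $d$ be the least length in which $a$ or $b$ has a nonzero component. Comparing terms of length $md$ and using Part 2 of Proposition \ref{prop:powers}, we see that $a$ and $b$ have the same component $f$ of length $d$.

Suppose that $b-a$ has lowest component $c$, of length $s>d$. The terms of length $md+s$ in $|b^{m+1}|=|a^{m+1}|$ give $|f^mc|=0$. Thus $c=[f,v]$ with $v$ of length $s-d$, and by (F2) we can take $v\in L$. Then $e^vbe^{-v}$ agrees with $a$ in lengths at most $s$. We repeat this step. The product of the conjugating elements converges, so $a$ and $b$ are conjugate. The converse is clear.
\end{proof}

\begin{cor}
The classes in $\hg$ of pairwise non-conjugate elements of $\hpi$ are linearly independent.
\end{cor}

\begin{proof}
The coproduct of $A$ descends to $|A|$. The classes in question are distinct group-like elements of this coalgebra.
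\end{proof}

\subsection{From the cobracket to the intersection pairing}

\begin{prop}
\label{prop:deltaeta}
If $\ell\in\hL$ and $\delta_{\gr}|\ell^m|=0$ for all $m\ge1$, then $\eta(\ell,\ell)\in A\ell+\ell A$.
\end{prop}

\begin{proof}
Assume that $\ell\ne0$, and let $f$ be its lowest component, of length $d$. For $h\in A$ put
\[
B_m(h)=\sum_{i+j=m}|\ell^ih'|\otimes|\ell^jh''| .
\]
Call $h$ \emph{negligible} if, for every $m$, the component of $B_m(h)$ with lengths $(p,q)$ vanishes whenever $0<p,q<(m+1)d$. Negligible elements form a vector space. For $h=\ell b$ or $h=b\ell$ the sum telescopes to
\[
|\ell^{m+1}b'|\otimes|b''|-|b'|\otimes|\ell^{m+1}b''| .
\]
So the elements of $A\ell+\ell A$ are negligible.

Next we show that $\eta(\ell,\ell)$ is negligible. Write $\ell=\sum_wp_ww$, with the sum over letters. The antipode gives $\ell=\sum_ww\bar p_w$, so that
\[
\eta(\ell,\ell)=\sum_{v,w}p_v(v\diamond w)\bar p_w .
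\]
Since $\ell$ is a Lie series, cutting it at each occurrence of $w$ and deleting that occurrence gives $\tD p_w$. Apply \eqref{eq:cobracket} to $|\ell^{m+2}|$. The pairs of letters in different copies of $\ell$ contribute
\[
(m+2)\sum_{i+j=m}\sum_{v,w}|(\bar p_w)'\,\ell^i\,p_v'\,(v\diamond w)'|\otimes|p_v''\,\ell^j\,(\bar p_w)''\,(v\diamond w)''|=(m+2)B_m(\eta(\ell,\ell)).
\]
For a pair of letters in the same copy, one tensor factor contains $\ell^{m+1}$. The hypothesis therefore implies that $\eta(\ell,\ell)$ is negligible.

It remains to prove that every negligible $h$ lies in $A\ell+\ell A$. Let $c$ be the lowest component of $h$, of length $s$, and put $J=\lfloor s/d\rfloor$. Let $c_j'\otimes c_j''$ be the part of $\tD c$ whose second factor has length $jd$. In particular $c_0'\otimes c_0''=c\otimes1$. For $i,k\ge1$, take $m=i+k+J$ and $(p,q)=(id+s,(k+J)d)$. Only $f$ and $c$ contribute to this component of $B_m(h)$, and we obtain
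\[
\sum_{j=0}^J|f^i\cdot f^jc_j'|\otimes|f^k\cdot f^{J-j}c_j''|=0 .
\]
The exponents $i$ and $k$ are independent. By Proposition \ref{prop:powers}, the tensor $\sum_jf^jc_j'\otimes f^{J-j}c_j''$ vanishes in $(T/[f,T])^{\otimes2}$. Reduce its first factor modulo $Tf+fT$. What remains is $c\otimes f^J$, and \eqref{eq:fJ} gives $c=af+fb$ with $a,b$ homogeneous.

Now $h-a\ell-\ell b$ is negligible and starts in a higher length. Iterating, we obtain a convergent expression of $h$ as an element of $A\ell+\ell A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and an application}
\label{sec:main}

From now on, ``homogeneous'' and ``leading term'' refer to the weight, except in Section \ref{sec:proofpowers}.

\subsection{Admissible tuples}

\begin{dfn}
A tuple $(e_1,\dots,e_r)$ in $\hL$ is \emph{admissible} if there are $a_i,b_i\in A$ such that
\[
\eta(e_i,e_j)=a_ie_j+e_ib_j\qquad\text{for all }i,j .
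\]
\end{dfn}

For $r=1$ this is condition (b). By \eqref{eq:eta} the same equations hold with $(\bar b_i,\bar a_i)$ in place of $(a_i,b_i)$. Averaging, we can and will take $b_i=\bar a_i$. Linear changes of the tuple preserve admissibility.

\begin{lem}
\label{lem:invariance}
An element of $\G$ which fixes $\omega$ preserves $\eta$. Every element of $\G$ preserves admissibility.
\end{lem}

\begin{proof}
The first assertion is well known (compare \cite{MT13,highergenus}); here is the argument. Let $F\in\G$ fix $\omega$. For fixed $b\in I$, the map
\[
\psi(a)=F^{-1}\eta(Fa,Fb)-\eta(a,b)
\]
is left $A$-linear, and $\psi(\omega)=0$. Write $F(z_j)=\kappa z_j\kappa^{-1}=\kappa z_j+\kappa z_j(\kappa^{-1}-1)$. Then $\eta(Fz_j,Fb)\in\kappa z_jA=F(z_j)A$, so $\psi(z_j)\in z_jA$. In the identity
\[
0=\psi(\omega)=\sum_i\big(x_i\psi(y_i)-y_i\psi(x_i)\big)+\sum_j\psi(z_j),
\]
the summands begin with different letters. Hence $\psi=0$.

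It remains to consider $\tilde e_i=\kappa e_i\kappa^{-1}$. By linearity, $\kappa^{-1}\eta(\tilde e_i,\tilde e_j)\kappa$ equals
\[
\eta(e_i,e_j)+\eta(e_i,\kappa-1)e_j+e_i\eta(\kappa^{-1}-1,e_j)+e_i\eta(\kappa^{-1}-1,\kappa-1)e_j .
\]
This has the required form.
\end{proof}

\begin{lem}
\label{lem:R}
For $\lambda\ne0$, the element $R_\lambda$ is equivalent to $\lambda\log\theta(\alpha_1)$. It is admissible for every $\lambda\in\K$.
\end{lem}

\begin{proof}
We use the gluing formula familiar from elliptic associators \cite{Enr14}. Let $R^{(i)}$ be the series $R_1$ written in the letters $x_i,y_i$, and put
\[
v_{2i-1}=e^{-\ad_{y_i}/2}R^{(i)},\qquad v_{2i}=-e^{\ad_{y_i}/2}R^{(i)},\qquad v_{2g+j}=z_j .
\]
Then $v_{2i-1}+v_{2i}=[x_i,y_i]$, so $\sum_kv_k=\omega$. Substitute the $v_k$ into a special expansion of the planar surface with $2g+n+1$ boundary components. This gives group-like series $\kappa_k$ in the $v_k$ such that $\prod_k\kappa_ke^{v_k}\kappa_k^{-1}=e^\omega$. Define
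\[
\theta_1(\alpha_i)=\kappa_{2i-1}e^{v_{2i-1}}\kappa_{2i-1}^{-1},\quad
\theta_1(\beta_i)=\kappa_{2i}e^{y_i}\kappa_{2i-1}^{-1},\quad
\theta_1(\gamma_j)=\kappa_{2g+j}e^{z_j}\kappa_{2g+j}^{-1}.
\]
We have $\theta_1(\beta_i\alpha_i^{-1}\beta_i^{-1})=\kappa_{2i}e^{v_{2i}}\kappa_{2i}^{-1}$, and hence $\theta_1(\gamma_0)=e^\omega$. The linear terms of the $\kappa_k$ contain no letter $y_i$, so $\theta_1$ is an isomorphism $\widehat{\K\pi}\to A$. Thus $\theta_1\theta^{-1}$ lies in $\G$, and it sends $\log\theta(\alpha_1)$ to a conjugate of $R_1$. The symplectic substitution $x_1\mapsto\lambda^{-1}x_1$, $y_1\mapsto\lambda y_1$ sends $\lambda R_1$ to $R_\lambda$.

Since $\alpha_1$ is simple, admissibility for $\lambda\ne0$ follows from Proposition \ref{prop:deltaeta} and Lemma \ref{lem:invariance}. For $R_0=x_1$ it is clear.
\end{proof}

The next lemma allows us to pass to leading terms.

\begin{lem}
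\label{lem:strict}
Let $e_1,\dots,e_r\in\hL$ have leading terms $f_i\ne0$. Assume that $r=1$, or that $f_i=x_i$ for all $i$. Then the leading term of a nonzero matrix of the form $(a_ie_j+e_i\bar a_j)_{i,j}$ has the form $(b_if_j+f_i\bar b_j)_{i,j}$.
\end{lem}

\begin{proof}
Let $(b_i)$ be the leading term of the tuple $(a_i)$. We are done unless $b_if_j+f_i\bar b_j=0$ for all $i,j$. In that case the $b_i$ have positive weight, as one sees by taking $i=j$. Moreover $b_i=f_it_i$ with $t_i$ homogeneous. This is clear if $f_i=x_i$, and for $r=1$ it follows from (F3) and (F1). The equations become $t_i=\bar t_j$, so all $t_i$ equal one element $t=\bar t$. Replacing $a_i$ by $a_i-e_it$ leaves the matrix unchanged and raises the leading weight of $(a_i)$. This can happen only finitely often.
\end{proof}

\subsection{The separating case}

\begin{lem}
\label{lem:double}
Let $\mathfrak{h}\subset L$ be a Lie subalgebra with an $\ad(\mathfrak{h})$-stable complement $\mathfrak{m}$. Then $L\cap(T\mathfrak{h}+\mathfrak{h}T)=\mathfrak{h}+[\mathfrak{h},L]$.
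\end{lem}

\begin{proof}
By PBW, $T=T\mathfrak{h}\oplus\bigoplus_k\sym^k\mathfrak{m}$ as $\ad(\mathfrak{h})$-modules. Let $p\colon T\to\mathfrak{m}$ be the projection. For $h\in\mathfrak{h}$ we have $p(ah)=0$ and $p(ha)=p([h,a])=[h,p(a)]$. If $c\in L$, then $c-p(c)\in\mathfrak{h}$. This proves the inclusion from left to right, and the other one is clear.
\end{proof}

\begin{prop}
\label{prop:separating}
An admissible element with leading term $\omega_{g',S}\ne0$ is equivalent to $\omega_{g',S}$.
\end{prop}

\begin{proof}
Write $\omega_1=\omega_{g',S}$ and $V=V_1\oplus V_2$, where $V_1$ is spanned by the letters of $\omega_1$ and $V_2$ by the others. We first check that Lemma \ref{lem:double} applies to
\[
\mathfrak{h}_1=L(V_1),\qquad \mathfrak{h}_2=\text{the subalgebra generated by $\omega_1$ and $V_2$}.
\]
For $\mathfrak{h}_1$, a stable complement is the ideal generated by $V_2$. By Lazard elimination, this ideal is the free Lie algebra on $T(V_1)\otimes V_2$, where $a\otimes w$ stands for $\ad_a(w)$.

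For $\mathfrak{h}_2$, choose a graded complement $\mathfrak{n}$ of $\K\omega_1$ in $L(V_1)$. By PBW, $T(V_1)=\K[\omega_1]\oplus T'$ with $T'=\K[\omega_1]\cdot\sym^{\ge1}\mathfrak{n}$. Let $\mathfrak{j}$ be the ideal of $L(T(V_1)\otimes V_2)$ generated by $T'\otimes V_2$. Then $\mathfrak{n}\oplus\mathfrak{j}$ is a complement of $\mathfrak{h}_2=\K\omega_1\oplus L(\K[\omega_1]\otimes V_2)$. It is stable under $\omega_1$ and $V_2$, because $[\omega_1,\mathfrak{n}]\subset\mathfrak{n}$, $\omega_1T'\subset T'$ and $\mathfrak{n}\subset T'$.

Now let $\ell=\omega_1+c+\cdots$ be admissible, where $c$ has weight $k\ge3$ and the dots have higher weight. Let $c^{pq}$ be the part of $c$ whose words begin in $V_p$ and end in $V_q$. The element $\eta(\ell,\ell)-\ell$ has the form $a\ell+\ell\bar a$. It vanishes below weight $k$, and its part of weight $k$ is
\[
\eta(\omega_1,c)+\eta(c,\omega_1)-c=c^{11}-c^{22}.
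\]
By Lemma \ref{lem:strict} this lies in $T\omega_1+\omega_1T$. Every word occurring in that space begins or ends in $V_1$. So $c^{22}=0$ and $c^{11}\in T\omega_1+\omega_1T$. It follows that $c\in T\mathfrak{h}_p+\mathfrak{h}_pT$ for $p=1,2$. Since $k\ge3$, Lemma \ref{lem:double} gives
\[
c\in[V_1,L]\qquad\text{and}\qquad c\in[\omega_1,L]+[V_2,L].
\]
Hence, for some $v\in L$ of weight $k-2$, there are homogeneous $h_w\in L$ such that
\[
c-[\omega_1,v]=\sum_{w\in V_1}[h_w,w]=-\sum_{w\in V_2}[h_w,w],
\]
with sums over letters. The derivation \eqref{eq:special} of this family satisfies $c=[\omega_1,v]+u(\omega_1)$. So $e^{\ad_v}e^{-u}(\ell)$ agrees with $\omega_1$ in weights at most $k$. Induction on $k$ completes the proof.
\end{proof}

\subsection{Leading terms of weight one}

The following statement is proved in Section \ref{sec:proofpoincare}.

\begin{prop}
\label{prop:poincare}
Let $1\le r\le g$, and let $c_1,\dots,c_r\in L$ have weight $k\ge2$. Suppose that for some $b_i\in T$,
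\[
\eta(c_i,x_j)+\eta(x_i,c_j)=b_ix_j+x_i\bar b_j\qquad(1\le i,j\le r).
\]
Then there are a derivation $u$ of the form \eqref{eq:special} and an element $v\in L$, both of weight $k-1$, and a scalar $\epsilon$, such that
\[
c_i=u(x_i)+[x_i,v]+\epsilon\,[y_1,[y_1,x_1]]\qquad(1\le i\le r).
\]
Here $\epsilon=0$ unless $(r,k)=(1,3)$.
\end{prop}

\begin{prop}
\label{prop:darboux}
Let $(e_1,\dots,e_r)$ be admissible, with leading terms $x_1,\dots,x_r$. If $r\ge2$, the tuple is equivalent to $(x_1,\dots,x_r)$. If $r=1$, then $e_1$ is equivalent to $R_\lambda$ for some $\lambda\in\K$.
\end{prop}

\begin{proof}
We compare $(e_i)$ with a model $(e_i^0)$. For $r\ge2$ the model is $(x_i)$. For $r=1$ it is $R_\lambda$, where at first $\lambda=0$. The model is admissible, by Lemma \ref{lem:R} if $r=1$. Write $\eta(e_i^0,e_j^0)=a_ie_j^0+e_i^0\bar a_j$.

Suppose that $e_i=e_i^0+c_i+\cdots$ with $c_i$ of weight $k\ge2$. The matrix $\eta(e_i,e_j)-a_ie_j-e_i\bar a_j$ vanishes below weight $k-1$, and its part of weight $k-1$ is $\eta(c_i,x_j)+\eta(x_i,c_j)$. By Lemma \ref{lem:strict}, we may apply Proposition \ref{prop:poincare}. After acting by $e^{\ad_v}e^{-u}$, we have $c_i=\epsilon[y_1,[y_1,x_1]]$. If $(r,k)=(1,3)$, we change the model to $R_\lambda$ with $\lambda^2=-24\epsilon$. In all cases, the tuple now agrees with the model in weights at most $k$. We conclude by induction on $k$.
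\end{proof}

\subsection{Passing to a free factor}

An admissible element of high weight is handled by replacing it with the generators of the smallest free factor that contains it.

\begin{prop}
\label{prop:factor}
Let $0\ne\ell\in\hL$ satisfy $\eta(\ell,\ell)=a\ell+\ell\bar a$ with $a\in I$. Then $\ell\in\hL(e_1,\dots,e_r)$ for an admissible tuple $(e_1,\dots,e_r)$ which is part of a system of free generators of $\hL$.
\end{prop}

\begin{proof}
Choose a system of free generators such that $\ell\in\hL(e_1,\dots,e_r)$ with $r$ minimal. Write $\ell=\sum_ip_ie_i=\sum_ie_i\bar p_i$.

\emph{Step 1: the $p_i$ are right linearly independent over $A$.} This is a completed version of the rank theorem of Mikhalev and Zolotykh \cite{MZ}. If it fails, then by (F3) we may assume that $p_1=\sum_{i\ge2}p_it_i$. Setting the remaining free generators to zero, we may take the $t_i$ to be series in $e_1,\dots,e_r$. Define a derivation $D$ of $\hL(e_1,\dots,e_r)$ by
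\[
De_1=e_1,\qquad De_i=-\ad_{t_i}(e_1)\quad(i\ge2).
\]
Then $D\ell=\sum_i\ad_{p_i}(De_i)=0$. The image of $D$ lies in the closed ideal $J$ generated by $e_1$. In the generators $e_1$ and $e_i+t_i(0)e_1$, the linear part of $D$ multiplies each monomial by its degree in $e_1$. So $D$ is invertible on $J$, and $\ker D$ maps isomorphically onto the quotient by $J$. Therefore $\ker D$ is freely generated by elements $e_i'\equiv e_i\pmod J$, $2\le i\le r$. Since $\ell\in\ker D$, this contradicts the minimality of $r$.

\emph{Step 2: $a$ lies in $P=\sum_ip_iA$.} Suppose not. A minimal subset of $\{a,p_1,\dots,p_r\}$ generating $aA+P$ must then contain $a$. Let it be $\{a,p_1,\dots,p_k\}$. By (F3) these elements are right independent, and so their antipodes are left independent. For $i>k$ write
\[
p_i=as_i+\sum_{l\le k}p_lt_{li}.
\]
Each $s_i$ lies in $I$, since otherwise $a\in P$. Put $v=\sum_{i>k}s_ie_i\in I^2$ and $w_l=e_l+\sum_{i>k}t_{li}e_i\ne0$. Then
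\[
\ell=av+\sum_lp_lw_l=-\bar v\bar a-\sum_l\bar w_l\bar p_l .
\]
Substitute these expressions into $\eta(\ell,\ell)=a\ell+\ell\bar a$. Comparing the coefficients of $a(\cdot)\bar a$ and of $p_l(\cdot)\bar a$, we obtain
\begin{equation}
\label{eq:vw}
\eta(v,\bar v)=\bar v-v,\qquad \eta(w_l,\bar v)=-w_l .
\end{equation}
Consider the operators $M=\eta(\cdot,v)$ and $\bar M=\eta(\cdot,\bar v)$ on $I$. They preserve each power $I^j$. By \eqref{eq:eta} and the first equation in \eqref{eq:vw}, $\bar MM=\bar M-M$, that is,
\[
(1+\bar M)(1-M)=1 .
\]
So $1+\bar M$ is surjective, and hence bijective, on each finite-dimensional space $I/I^j$. It is therefore injective on $I$. By the second equation in \eqref{eq:vw} it kills each $w_l$, and thus $k=0$. Then $\ell=av$, which contradicts (F1).

\emph{Step 3.} Write $a=\sum_ip_ia_i$. The hypothesis becomes
\[
\sum_{i,j}p_i\big(\eta(e_i,e_j)-a_ie_j-e_i\bar a_j\big)\bar p_j=0 .
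\]
By Step 1, each expression in parentheses vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Condition (a) implies (b) by Proposition \ref{prop:deltaeta} and Lemma \ref{lem:invariance}.

To prove that (b) implies (c), let $\ell\ne0$ and $\eta(\ell,\ell)=a\ell+\ell\bar a$. If $\ell$ has a nonzero term of weight one, a symplectic substitution makes this term $x_1$. Proposition \ref{prop:darboux} then gives (ii), or the element $R_0=x_1$ of (iii).

Otherwise, write the part of weight two as $\ell_2=q+\sum_j\lambda_jz_j$, where $q$ is a bivector in the symplectic letters. Put $\lambda=2a(0)$. In weight two the equation reads
\[
\eta(q,q)=\lambda q,\qquad \lambda_j^2=\lambda\lambda_j .
\]

{\it The case $\lambda\ne0$.} If the leading term of $\ell$ has weight $k$, then $a\ell+\ell\bar a$ starts in weight $k$, while $\eta(\ell,\ell)$ starts in weight at least $2k-2$. So $k=2$. Dividing $\ell$ by $\lambda$, we may assume that $\lambda=1$. Then $\lambda_j\in\{0,1\}$. By \eqref{eq:eta}, $\eta(q,\cdot)$ is a projector on the span of the symplectic letters. Its image $W$ is the smallest subspace with $q\in\wedge^2W$. Since $\eta(q,w)=w$ on $W$, the subspace $W$ is symplectic and $q$ is the bivector inverse to its form. After a symplectic substitution $\ell_2=\omega_{g',S}$, and Proposition \ref{prop:separating} gives (i).

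{\it The case $\lambda=0$.} Now all $\lambda_j$ vanish, so $\ell\in I^2$. The tuple $(e_1,\dots,e_r)$ of Proposition \ref{prop:factor} therefore has $r\ge2$. We claim that the terms of weight one of the $e_i$ are linearly independent.

If not, after a linear change $e_1$ has a leading term $f_1$ of weight two. It contains some $z_j$, because $e_1$ is a free generator. Hence $\eta(f_1,f_1)=2a_1(0)f_1$ is nonzero. Rescale $e_1$ so that $a_1(0)=1/2$. Then $\eta(f_1,\cdot)$ is a projector which fixes $f_1$. Let $f_2$ be the leading term of $e_2$. It has weight at most two, and $f_2\notin\K f_1$. The equation $\eta(e_1,e_2)=a_1e_2+e_1\bar a_2$ gives
\[
\eta(f_1,f_2)\equiv\tfrac12f_2\pmod{\K f_1}.
\]
A projector cannot have the eigenvalue $1/2$, so the claim holds.

The terms of weight one span an isotropic subspace, since $\eta(e_i,e_j)$ has no constant term. A symplectic substitution makes them $x_1,\dots,x_r$. By Proposition \ref{prop:darboux}, an element of $\G$ sends each $e_i$ to $x_i$. It sends $\ell$ into $\hL(x_1,\dots,x_r)$, which gives (iii).

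Finally we prove the last assertion of the theorem, and that (c) implies (a). The loop
\[
\sigma=\prod_{i\le g'}\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}\prod_{j\in S}\gamma_j
\]
represents a separating simple closed curve. So $\log\theta(\sigma)$ is admissible, and its leading term is $\omega_{g',S}$. By Proposition \ref{prop:separating} it is equivalent to $\omega_{g',S}$. Lemma \ref{lem:R} treats $R_\lambda$. Thus the elements in (i) and (ii) satisfy (a). Those in (iii) satisfy (a) by \eqref{eq:cobracket}. \qed

\begin{rem}
A nonzero element in (iii) is not equivalent to an element in (i) or (ii). Otherwise, by Lemma \ref{lem:invariance}, some conjugate $\ell$ of the latter element would satisfy $\eta(\ell,\ell)=0$. In case (i) this fails in weight two.

In case (ii) let $\ell=e^{\ad_v}R_\lambda$, and let $v_1$ be the part of $v$ of weight one. The part of $\eta(\ell,\ell)$ of weight one is $-2\eta(v_1,x_1)x_1$, so $v_1$ does not contain $y_1$. Then $[v_1,x_1]$ pairs to zero with itself. The only term of $\ell$ of weight three with two letters $y_1$ is $-\frac{\lambda^2}{24}[y_1,[y_1,x_1]]$. Consequently $x_1y_1$ has coefficient $-\lambda^2/8\ne0$ in $\eta(\ell,\ell)$.
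\end{rem}

\subsection{An application to the Kashiwara-Vergne problem}

Here $n=0$, so weight and length agree. Recall that each $X\in|A|$ defines a Hamiltonian derivation $u_X$ of $A$ with $\{X,|a|\}=|u_X(a)|$. Every derivation which kills $\omega$ has this form \cite[\S5.1]{highergenus}. The following lemma is in the spirit of \cite[Theorem A.1]{genus0}.

\begin{lem}
\label{lem:central}
Let $X\in|A|$ be homogeneous. If there is $k_0$ such that $\{X,|v^k|\}=0$ for all $v\in V$ and $k\ge k_0$, then $X$ is central.
\end{lem}

\begin{proof}
We have $|v^{k-1}u_X(v)|=0$. By Proposition \ref{prop:powers}, $u_X(v)=[v,a_v]$, where the $a_v$ are homogeneous of a common length $s$. We may assume that $s\ge1$, since otherwise $u_X=0$.

If $\eta(v,w)\ne0$, then $\{|v^{k+1}|,|w^{k+1}|\}$ is a nonzero multiple of $|v^kw^k|$. So $X$ commutes with this element for large $k$. With $b=a_v-a_w$, this means that
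\[
|v^k\,b\,w^k|=|v^kw^k\,b| .
\]
Expand $b$ in a basis of $V$ containing $v$ and $w$, and take $k>s$. Each cyclic word in this equation has exactly one run of $v$ and one run of $w$ of length greater than $s$. Hence, on each side, different words of $b$ give different cyclic words. An equality $|v^ktw^k|=|v^kw^kt'|$ forces $t=v^iw^j$ and $t'=w^jv^i$. So each word of $b$ has both of these forms, and $b\in\K v^s+\K w^s$.

Choose a basis $v_1,\dots,v_{2g}$ with $\eta(v_i,v_j)\ne0$ for all $i\ne j$. Changing $a_{v_i}$ by a multiple of $v_i^s$, we arrange that $a_{v_i}=a_{v_1}+\lambda_iv_1^s$ for $i\ge2$. The condition for the pair $v_i,v_j$ gives $\lambda_i=\lambda_j$. Thus $u_X=[\,\cdot\,,a_{v_2}]$ is inner, and $X$ is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KV}]
Write $\delta_0$ for $\delta^{\fr}_{\gr}$. By \eqref{eq:cobracket}, $\delta_0|v^k|=0$ for $v\in V$. So the condition is necessary, by Theorem \ref{thm:AKKN}.

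Conversely, assume the condition and put $F=\theta\theta'^{-1}$. Then $\delta_0F|v^k|=0$ for all $v\in V$ and all $k$. The automorphism $F$ is unipotent and fixes $\omega$, so $F=\exp u_X$ for some $X\in|A|$. Integrating the cocycle identity $\delta_0\{X,Y\}=X\cdot\delta_0Y-Y\cdot\delta_0X$, we find
\begin{equation}
\label{eq:rho}
(F^{-1}\otimes F^{-1})\,\delta_0(FY)=\delta_0Y-Y\cdot\rho,\qquad \rho=\int_0^1e^{-tu_X}(\delta_0X)\,dt .
\end{equation}
Hence $|v^k|\cdot\rho_N=0$ for each homogeneous component $\rho_N$ of $\rho$, where $N$ is the total weight. For $k>N+2$, the actions of $|v^k|$ on the two tensor factors give terms of different bidegrees, so they vanish separately. By Lemma \ref{lem:central}, $\rho_N$ lies in the tensor square of the center. Then \eqref{eq:rho} shows that $F$ preserves $\delta_0$. It also preserves the bracket. So $\theta'$ induces a Lie bialgebra isomorphism, and Theorem \ref{thm:AKKN} completes the proof.
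\end{proof}

\section{Proofs of Propositions \ref{prop:powers} and \ref{prop:poincare}}
\label{sec:technical}

\subsection{Proof of Proposition \ref{prop:powers}}
\label{sec:proofpowers}

In \cite[\S5]{AKKN}, a cyclic word is contracted with a high power of the symplectic pairing, and the terms are separated by their rates of growth. We follow the same plan with a Hermitian pairing. The estimates are of the kind used for matrix product states \cite{FNW}. We grade by length.

The coefficients of $f,f',c$ generate a field which embeds into $\mathbb{C}$. Solvability of linear equations does not depend on the field, so we may take $\K=\mathbb{C}$. Declare the words orthonormal. Let $f$ have length $d$, and normalize so that $\|f\|=1$. In Part 1 we put $f'=f$. In Part 2 we may exchange $f$ and $f'$ and rescale both, so that $\|f'\|\le1$.

For $0<j<d$, let $\Pi_j$ be the orthogonal projection of $V^{\otimes2d}$ onto $V^{\otimes j}fV^{\otimes(d-j)}$. There is $\varrho<1$ such that
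\begin{equation}
\label{eq:gap}
\|\Pi_j(f'f')\|\le\varrho\qquad(0<j<d).
\end{equation}
Otherwise $f'f'$ would be a nonzero element of the image of some $\Pi_j$. Contracting its first $j$ and last $d-j$ factors with suitable linear forms would express $f$ as a product, against (F1).

Let $c,c'\in V^{\otimes s}$ and $N=s+md$. Let $\nu$ move each tensor factor of $V^{\otimes N}$ one step to the right, cyclically, and put
\[
t_k=\langle\nu^k(cf'^m),\,c'f^m\rangle\qquad(0\le k<N).
\]
The sum $\sum_kt_k$ depends only on $|cf'^m|$ and on $c'f^m$. Arrange the $N$ positions on a circle. Those occupied by neither $c$ nor $c'$ form at most two arcs, and one of them has length at least $N/2-s$.

Suppose that on this arc the copies of $f'$ are out of step with the copies of $f$. Then the arc contains at least $m/4-O(1)$ disjoint pairs of consecutive copies of $f'$, each with a copy of $f$ in its interior. The corresponding projections $\Pi_j$ act on disjoint positions and fix $c'f^m$. So \eqref{eq:gap} bounds $t_k$ by a quantity which decays exponentially in $m$, uniformly in $k$. The sum of all such $t_k$ tends to zero as $m\to\infty$.

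The copies can be in step on a nonempty arc only if $k=0$, $k=jd$ or $k=N-jd$, with $1\le j<m$. For $f'=f$ these terms are
\begin{equation}
\label{eq:instep}
t_0=\langle c,c'\rangle,\qquad t_{jd}=\langle f^jc,c'f^j\rangle,\qquad t_{N-jd}=\langle cf^j,f^jc'\rangle .
\end{equation}

{\it The case $s=0$.} For $c=c'=1$ we get $\sum_kt_k=m\langle f',f\rangle^m+o(1)$. With $f'=f$, this shows that $|f^m|\ne0$ for large $m$, which is Part 1 for constants. In Part 2 it gives $\langle f',f\rangle^m\to1$. Hence $\langle f',f\rangle=1$ and $f'=f$. This proves Part 2, and from now on $f'=f$.

{\it The case $0<s<d$.} Define an operator $Q$ on $V^{\otimes s}$ by $\langle Qb,b'\rangle=\langle bf,fb'\rangle$. Then $\|Q\|<1$, since an equality $bf=fb'$ with $b\ne0$ would express $f$ as a product. We have $\langle cf^j,f^jc\rangle=\langle Q^jc,c\rangle$. Take $c'=c$. The indices in \eqref{eq:instep} are distinct, because $d$ does not divide $N$. With $b=(1-Q)^{-1}c$, the limit $m\to\infty$ gives
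\[
0=\|c\|^2+2\,\mathrm{Re}\sum_{j\ge1}\langle Q^jc,c\rangle=\mathrm{Re}\,\langle(1+Q)b,(1-Q)b\rangle=\|b\|^2-\|Qb\|^2 .
\]
So $b=0$ and $c=0$.

{\it The case $s\ge d$.} Let $c'$ be the component of $c$ orthogonal to $fV^{\otimes(s-d)}+V^{\otimes(s-d)}f$. Each term in \eqref{eq:instep} other than $t_0$ contracts the first or the last $d$ factors of $c'$ with $f$, and so vanishes. In the limit we get $\|c'\|^2=0$. Thus $c=fa+bf$, and $|f^{m+1}(a+b)|=0$ for large $m$. By induction on $s$, $a+b=[f,b_1]$ for some $b_1\in T$. Then $c=[f,a+b_1f]$. \qed

\subsection{Proof of Proposition \ref{prop:poincare}}
\label{sec:proofpoincare}

We use a relative version of the non-commutative Poincar\'e lemma of \cite{Kon}. It suffices to find $H\in|T|$, $v\in T$ and a scalar $\epsilon$, zero if $r\ge2$, such that
\begin{equation}
\label{eq:goal}
c_i=\partial_{y_i}H+[x_i,v]+\epsilon[y_1,[y_1,x_1]]\qquad(1\le i\le r).
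\end{equation}
Indeed, cyclic derivatives satisfy $\sum_w[\partial_wH,w]=0$. By (F2) the same holds for $h_w=\varpi(\partial_wH)$. We then apply $\varpi$ to \eqref{eq:goal} and take the part of weight $k$.

Put $\mathfrak{w}=L(x_1,\dots,x_r)$ and $U=T(x_1,\dots,x_r)$, and let $V_1$ be the span of all other letters. Let $c_i^0$ be the component of $c_i$ in $\mathfrak{w}$. These components do not contribute to the hypothesis, and they are accounted for by $H=\sum_i|c_i^0y_i|$. So we may assume that the $c_i$ lie in the ideal generated by $V_1$. By Lazard elimination, this ideal is the free Lie algebra on the free $U$-module $E^0=U\otimes V_1$. We regard $T(E^0)$ as a subalgebra of $T$.

{\it The complex.} Let $E^1$ be the $U$-module with odd generators $\xi_1,\dots,\xi_r$ and the single relation $\sum_ix_i\cdot\xi_i=0$. Define a surjective $U$-linear map $\dd\colon E^0\to E^1$ by $\dd y_i=\xi_i$ for $i\le r$, and by zero on the other letters of $V_1$. Extend $\dd$ to an odd derivation of $T(E^0\oplus E^1)$ which vanishes on $E^1$. Let $\Omega^p$ be the space of cyclic words in $E^0\oplus E^1$ with $p$ odd factors, with the Koszul sign rule.

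The complex $E^0\to E^1$ has cohomology only in degree zero. In characteristic zero, the same is true of the cyclic coinvariants of its tensor powers. Therefore
\begin{equation}
\label{eq:exact}
H^p(\Omega,\dd)=0\qquad(p>0).
\end{equation}
The Lie algebra $\mathfrak{w}$ acts on $\Omega$ and commutes with $\dd$.

\begin{lem}
\label{lem:H1}
The map $(\Omega^3)^r\to\Omega^3$, $(\beta_i)\mapsto\sum_ix_i\cdot\beta_i$, is injective if $r\ge2$. For $r=1$ its kernel is spanned by $|\xi_1^3|$.
\end{lem}

\begin{proof}
The kernel is $H_1(\mathfrak{w},\Omega^3)$. The module $\Omega^3$ is a direct summand of a sum of tensor products, each with three factors $E^1$ and some factors $E^0$. Write such a product as $E^1\otimes M$. The free resolution
\[
0\to U\otimes M\to U^r\otimes M\to E^1\otimes M\to0
\]
identifies $H_1(\mathfrak{w},E^1\otimes M)$ with the space of invariants $M^{\mathfrak{w}}$. This space is zero if some $x_i$ acts injectively on one tensor factor of $M$: consider the terms of highest weight in that factor. Now $x_1$ acts injectively on $E^0$. The words $w\cdot\xi_i$ which do not end in $x_1\cdot\xi_1$ form a basis of $E^1$, so for $r\ge2$ the element $x_2$ acts injectively on $E^1$. The only remaining case is $r=1$ with no factor $E^0$, and then $E^1=\K\xi_1$.
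\end{proof}

{\it The one-form.} Put $\tau=\sum_i|c_i\xi_i|\in\Omega^1$. We claim that $\dd\tau\in\sum_ix_i\cdot\Omega^2$.

Extend the action of $\mathfrak{w}$ on $T(E^0\oplus E^1)$ to $L$, and hence to $T$, by letting $V_1$ act by commutators. Let $p_{ij}y_j$ be the part of $c_i\in T$ which ends in $y_j$. Then $\dd c_i=\sum_{j\le r}p_{ij}\cdot\xi_j$, and the hypothesis reads
\begin{equation}
\label{eq:hyp}
p_{ij}-\bar p_{ji}=b_ix_j-\overline{b_jx_i}.
\end{equation}
For an $r\times r$ matrix $q$ over $T$, let $\Phi(q)$ be the class of $\sum_{i,j}|(q_{ij}\cdot\xi_j)\,\xi_i|$ modulo $\sum_ix_i\cdot\Omega^2$. Put $q^*_{ij}=\bar q_{ji}$. Moving the action to the other factor, and using that the $\xi_i$ are odd, we get $\Phi(q^*)=-\Phi(q)$. The relation in $E^1$ gives $\Phi((b_ix_j))=0$. So \eqref{eq:hyp} implies that $2\Phi(p)=0$, which is the claim.

Write $\dd\tau=\sum_ix_i\cdot\beta_i$. Then $\sum_ix_i\cdot\dd\beta_i=0$. If $r\ge2$, Lemma \ref{lem:H1} gives $\dd\beta_i=0$. If $r=1$, it gives $\dd\beta_1=2\epsilon|\xi_1^3|$ for some $\epsilon\in\K$. In that case $\dd[x_1,y_1]=0$, and hence
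\[
\dd\,|[y_1,[y_1,x_1]]\,\xi_1|=2\,x_1\cdot|y_1\xi_1^2|,\qquad \dd\,|y_1\xi_1^2|=|\xi_1^3| .
\]
So after subtracting $\epsilon[y_1,[y_1,x_1]]$ from $c_1$, we again have $\dd\beta_1=0$.

By \eqref{eq:exact}, $\beta_i=\dd\tau_i$ with $\tau_i\in\Omega^1$. Applying \eqref{eq:exact} once more, we find $H\in\Omega^0$ with
\[
\tau=\dd H+\sum_ix_i\cdot\tau_i .
\]
We have $\Omega^1=T(E^0)\otimes E^1$. By the presentation of $E^1$, the map $(a_i)\mapsto\sum_i|a_i\xi_i|$ identifies the quotient of $T(E^0)^r$ by the tuples $([x_i,v])_i$ with the $\mathfrak{w}$-coinvariants of $\Omega^1$. A factor $a\cdot y_i$ of $H$, with $a\in U$ and with complementary word $b$, contributes $|b\,(a\cdot\xi_i)|\equiv|(\bar a\cdot b)\,\xi_i|$ to $\dd H$. It also contributes $\bar a\cdot b$ to the cyclic derivative $\partial_{y_i}H$, computed in $|T|$. Hence the class of $\dd H$ is $(\partial_{y_i}H)_i$, and \eqref{eq:goal} follows. \qed

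\begin{thebibliography}{99}

\bibitem{genus0}
A.~Alekseev, N.~Kawazumi, Y.~Kuno and F.~Naef,
The Goldman-Turaev Lie bialgebra in genus zero and the Kashiwara-Vergne problem,
Adv. Math. 326 (2018), 1--53.

\bibitem{highergenus}
A.~Alekseev, N.~Kawazumi, Y.~Kuno and F.~Naef,
The Goldman-Turaev Lie bialgebra and the Kashiwara-Vergne problem in higher genera,
arXiv:1804.09566. Numbering as cited in \cite{AKKN}.

\bibitem{AKKN}
A.~Alekseev, N.~Kawazumi, Y.~Kuno and F.~Naef,
Goldman-Turaev formality implies Kashiwara-Vergne,
arXiv:1812.01159.

\bibitem{AT12}
A.~Alekseev and C.~Torossian,
The Kashiwara-Vergne conjecture and Drinfeld's associators,
Ann. of Math. 175 (2012), 415--463.

\bibitem{Chas}
M.~Chas,
Combinatorial Lie bialgebras of curves on surfaces,
Topology 43 (2004), 543--568.

\bibitem{CK10}
M.~Chas and F.~Krongold,
An algebraic characterization of simple closed curves on surfaces with boundary,
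J. Topol. Anal. 2 (2010), 395--417.

\bibitem{CK16}
M.~Chas and F.~Krongold,
Algebraic characterization of simple closed curves via Turaev's cobracket,
J. Topol. 9 (2016), 91--104.

\bibitem{Cohn}
P.~M.~Cohn,
Free ideal rings and localization in general rings,
Cambridge University Press, 2006.

\bibitem{DPR}
J.~Diehl, R.~Prei\ss{} and J.~Reizenstein,
Conjugation, loop and closure invariants of the iterated-integrals signature,
arXiv:2412.19670.

\bibitem{Enr14}
B.~Enriquez,
Elliptic associators,
Selecta Math. 20 (2014), 491--584.

\bibitem{FNW}
M.~Fannes, B.~Nachtergaele and R.~F.~Werner,
Finitely correlated states on quantum spin chains,
Comm. Math. Phys. 144 (1992), 443--490.

\bibitem{Go86}
W.~M.~Goldman,
Invariant functions on Lie groups and Hamiltonian flows of surface group representations,
Invent. Math. 85 (1986), 263--302.

\bibitem{Kon}
M.~Kontsevich,
Formal (non)-commutative symplectic geometry,
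The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{LD}
A.~Le Donne,
On Lie bialgebras of loops on orientable surfaces,
J. Knot Theory Ramifications 17 (2008), 351--359.

\bibitem{MT13}
G.~Massuyeau and V.~Turaev,
Fox pairings and generalized Dehn twists,
Ann. Inst. Fourier 63 (2013), 2403--2456.

\bibitem{MZ}
A.~A.~Mikhalev and A.~A.~Zolotykh,
Rank and primitivity of elements of free color Lie ($p$-)superalgebras,
Internat. J. Algebra Comput. 4 (1994), 617--656.

\bibitem{Sch}
T.~Schedler,
A Hopf algebra quantizing a necklace Lie algebra canonically associated to a quiver,
Int. Math. Res. Not. 2005, no.~12, 725--760.

\bibitem{Tu91}
V.~G.~Turaev,
Skein quantization of Poisson algebras of loops on surfaces,
Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 635--704.

\bibitem{Sig}
The path signature as a vector measure,
arXiv:2612.48865.

\end{thebibliography}

\end{document}
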